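\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\e{\epsilon}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\subset{\subseteq}

\begin{document}

\title{Sum-free sets of density greater than $1/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freiman showed that a sufficiently dense sum-free subset $A$ of $\{1,\dots,n\}$ either is contained in a periodic sum-free set or has no small elements. This dichotomy was known to hold down to a density slightly below $2/5$. We show that the exact threshold is $3/8$: above it, either $A$ lies in one of three periodic sets or $\min A\geq 3|A|-n-o(n)$. We also show that at every density above $1/3$ the elements of $A$ up to $3|A|-n-o(n)$ lie in a set $\{x:\|ax/q\|>1/3\}$ with $q\leq(1+o(1))n/(3|A|-n)$. Neither the range nor the bound on $q$ can be improved in general.
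\end{abstract}

\maketitle

\section{Introduction}

A set is \emph{sum free} if it contains no $x,y,z$, not necessarily distinct, with $x+y=z$. In 1992 Freiman \cite{Freiman} proved that if $A$ is a sum-free subset of $[n]=\{1,\dots,n\}$ with $|A|\geq 5n/12+2$, then either $A$ consists of odd numbers or $\min A\geq|A|$. In an unpublished note, Deshouillers, Freiman and S\'os weakened the hypothesis to $|A|\geq 2n/5+1$. Three new examples appear at density $2/5$: the integers congruent to $\pm1$ mod $5$, those congruent to $\pm2$ mod $5$, and the integers in $(n/5,2n/5]\cup(4n/5,n]$. Deshouillers, Freiman, S\'os and Temkin \cite{DFST} showed that these account for all further sum-free sets of size at least $2n/5-O(1)$. The best result so far is due to Tran \cite{Tran}, who reached size $(2/5-c)n$ for an absolute constant $c>0$, which in his proof is at most $175^{-2}$. His paper also describes the history of the problem and its applications.

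Each of these theorems says that a dense sum-free set either lies in a periodic sum-free set or misses an initial segment of linear length. They leave open how far this dichotomy extends and what takes its place afterwards. Tran points out that the list of periodic sets has to grow at density $3/8$, because of the integers congruent to $3$, $4$ or $5$ mod $8$. Our first result is that the dichotomy holds, with the same list, all the way to that point.

\begin{theorem}\label{main1}
Let $\e>0$, let $n$ be sufficiently large in terms of $\e$, and let $A\subset[n]$ be sum free with $|A|\geq(3/8+\e)n$. Then one of the following holds.
\begin{enumerate}[(i)]
\item Every element of $A$ is odd.
\item Every element of $A$ is congruent to $\pm1$ mod $5$.
\item Every element of $A$ is congruent to $\pm2$ mod $5$.
\item $\min A\geq 3|A|-(1+\e)n$.
\end{enumerate}
\end{theorem}

At density $3/8$ the dichotomy fails, however many periodic sets one adds to the list. Indeed, the set
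\[\{x\in[1,n/4]:x\text{ is odd}\}\cup\{x\in(n/2,n]:x\text{ is even}\}\]
is sum free and has size $3n/8+O(1)$. It contains $1$, and it contains a multiple of every $q\leq n/4$, so it is not sum free modulo any such $q$.

Write $\|x\|$ for the distance from $x$ to the nearest integer, and let $S_\theta$ be the sum-free set $\{x\in\Z:\|\theta x\|>1/3\}$. The example just given is essentially $S_\theta\cap[n]$ with $\theta=1/2+2/(3n)$. It starts out inside the periodic set $S_{1/2}$ and later drifts away from it. Our second theorem says that every sum-free set of density above $1/3$ starts out in this way.

\begin{theorem}\label{main2}
Let $\e>0$, let $n$ be sufficiently large in terms of $\e$, and let $A\subset[n]$ be sum free. Suppose that $D=3|A|-(1+\e)n$ is positive. Then there is a fraction $a/q$ with $1\leq q\leq n/D$ such that $A\cap[1,D]\subset S_{a/q}$.
\end{theorem}

When $q=1$ the set $S_{a/q}$ is empty, and the conclusion is that $\min A>D$. Three examples show that the constants in the theorem are the right ones.

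First, let $n=(3k-1)m$ and let $A$ be the set of integers in
\[(m,2m]\cup(4m,5m]\cup\dots\cup((3k-2)m,(3k-1)m].\]
Then $3|A|-n=m$, and for each $q\leq m$ the set $A$ contains a multiple of $q$ that is at most $m+q$. As $S_{a/q}$ contains no multiple of $q$, the range $[1,D]$ is asymptotically best possible. Taking $k=2$, we see that alternative (iv) of Theorem \ref{main1} is sharp at density $2/5$.

Secondly, let $n$ be a multiple of $3k-1$ and let $A$ consist of the elements of $[n]$ with residue in $[k,2k-1]$ mod $3k-1$. Then $n/(3|A|-n)=3k-1$. Every proper divisor of $3k-1$ has a multiple in $[k,2k-1]$, so for each $q<3k-1$ the set $A$ contains a multiple of $q$ that is at most $q(3k-1)$. Thus the bound on $q$ is best possible as well.

Finally, if $\theta$ is irrational, then $S_\theta$ has density $1/3$ and contains a positive multiple of every $q$. So there is no result of this kind at density $1/3$.

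Theorem \ref{main2} is a finite form of a theorem of \L uczak and Schoen \cite{LS}, which states that an infinite sum-free set of upper density greater than $1/3$ lies in a periodic sum-free set. Their theorem follows on letting $n$ tend to infinity along a suitable sequence. We also obtain the following extremal statement.

\begin{corollary}\label{multiple}
Let $\e>0$ and let $n$ be sufficiently large in terms of $\e$. If a sum-free set $A\subset[n]$ contains a common multiple $y$ of $1,2,\dots,m$, then
\[3|A|\leq(1+\e)n+\max\{y,\,n/(m+1)\}.\]
\end{corollary}

\begin{proof}
If $D>n/(m+1)$, then the denominator in Theorem \ref{main2} is at most $m$, so it divides $y$. Hence $y\notin S_{a/q}$, and therefore $y>D$.
\end{proof}

That dense sum-free sets avoid small, highly divisible numbers is an important step in the work of Eberhard, Green and Manners \cite{EGM}. Zhang \cite[Proposition 2.1]{Zhang} recently proved a quantitative version, which implies that a sum-free set of size $(1/3+\eta)n$ contains no common multiple of $1,\dots,O(1/\eta)$ below $c\eta^2n$. Corollary \ref{multiple} replaces $c\eta^2n$ by the optimal $(3\eta-o(1))n$, although Zhang's result has the advantage of applying to sets that are only approximately sum free.

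\medskip

Our method comes from the solution by Franchi, Gowers and Yip \cite{FGY} of Green's problem on product-free subsets of $(0,1)$. Their key lemma is that if $f$ is the distribution function of a sum-free set of positive reals with minimum $\delta$, then
\begin{equation}\label{fgy}
f(s-\delta)+f(s)+f(s+\delta)\leq s.
\end{equation}
They combine this with the fact that a small element limits the interval discrepancy of the set. In the integers \eqref{fgy} is false, as the odd numbers show. We prove instead that a three-term inequality, now with unequal shifts, is created at the first point where the set of non-differences of $A$ stops being periodic. The device of walking along a progression to the edge of a difference set, in order to find three disjoint translates, is adapted from \L uczak and Schoen \cite{LS} (see also \cite{Eberhard}). Theorem \ref{main1} then follows from the three-term inequality and the discrepancy bound. For Theorem \ref{main2} we borrow a further idea from \cite[Section 3.2]{FGY}, that of repeatedly peeling off whichever end of a set is lighter.

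We should say what is not proved here. Our results are asymptotic, and the required size of $n$ comes from the arithmetic removal lemma. In the non-periodic case we describe only an initial segment of $A$, whereas the earlier theorems, in their narrower range of densities, give more precise information. We do not know whether alternative (iv) is sharp at densities strictly between $3/8$ and $2/5$.

\subsection{Statement about AI use}
This paper, including its proofs, was produced by an AI system. None of the arguments relies on a computer calculation.

\section{From sum-free sets to triangles}

Let $B$ be a non-empty finite set of positive integers, and write $\pm B$ for $B\cup(-B)$. A \emph{non-difference} of $B$ is an integer that is not of the form $b-b'$ with $b,b'\in\pm B$. The set $N(B)$ of non-differences is symmetric and does not contain $0$. If $B\subset A$ and $A$ is a sum-free set of positive integers, then $A\subset N(B)$.

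Let $\tilde B$ be the set of reals $\pm B+[-1/2,1/2)$, and define
\[f_B(s)=\int_0^s 1_{\tilde B}(x)\,\mathrm dx\qquad(s\in\R).\]
This function is odd, non-decreasing and $1$-Lipschitz, and it equals $|B|$ for $s\geq\max B+1$. If $t\in N(B)$, then $\tilde B$ and $\tilde B+t$ are disjoint. That gives the discrepancy bound of \cite[Lemma 1.3]{FGY}.

\begin{lemma}\label{discrepancy}
If $t$ is a positive non-difference of $B$ and $s\leq s'$, then $f_B(s')-f_B(s)\leq(s'-s+t)/2$.
\end{lemma}

\begin{proof}
The set $\tilde B\cap[s,s']$ and its translate by $t$ are disjoint subsets of $[s,s'+t]$.
\end{proof}

A \emph{triangle} for $B$ is a triple $(v,w,u)$ of positive non-differences with $v\leq w$ and $v+w=u$. We call $v$ its \emph{short side} and $u$ its \emph{long side}. Both theorems rest on the next lemma, which we prove in Section 3.

\begin{lemma}\label{key}
Let $(v,w,u)$ be a triangle for $B$, let $L\geq u$, and write $f=f_B$.
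\begin{enumerate}[(i)]
\item We have $3f(L)\leq L+v$.
\item Suppose that there are real numbers $\rho$ and $E$ such that
\begin{alignat*}{2}
|f(s)-\rho s|&\leq E&\qquad&\text{whenever }0\leq s\leq v,\\
f(s')-f(s)&\leq(s'-s)/2+E&&\text{whenever }v\leq s\leq s'.
\end{alignat*}
Then $f(L)\leq 3L/8+2E$.
\end{enumerate}
\end{lemma}

To find triangles we need a little room for manoeuvre, which is supplied by a standard almost-periodicity argument (compare \cite[Section 3]{Zhang}). We use Green's removal lemma \cite[Theorem 1.5]{Green}. It states that for every $\eta'>0$ there is $\kappa\in(0,1)$ with the following property: if $X,Y,Z$ are subsets of a finite abelian group $G$ and $x+y+z=0$ has at most $\kappa|G|^2$ solutions in $X\times Y\times Z$, then all the solutions can be destroyed by deleting at most $\eta'|G|$ elements from each set.

\begin{lemma}\label{thicken}
For every $\eta>0$ there is $Q_0$ such that the following holds for all sufficiently large $n$. If $A\subset[n]$ is sum free, then there are a positive integer $Q\leq Q_0$ and a set $B\subset A$ with $|A\setminus B|\leq\eta n$ such that no three elements of $\pm B$, distinct or not, add up to $0$, $Q$ or $-Q$.
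\end{lemma}

\begin{proof}
Let $\kappa$ be given by the removal lemma with $\eta'=\eta/20$, and let $G=\Z/3n\Z$. For $t\in G$ put $\hat A(t)=\sum_{x\in A}\exp(2\pi ixt/3n)$. The number of solutions in $A$ of $x+y-z\equiv h\pmod{3n}$ is
\[\Lambda(h)=\frac1{3n}\sum_{t\in G}|\hat A(t)|^2\hat A(t)\exp(-2\pi iht/3n),\]
and $\Lambda(0)=0$ because $A$ is sum free and $-n<x+y-z<2n$.

By Parseval's identity, $\sum_t|\hat A(t)|^2\leq 3n^2$, so there are at most $3/\kappa^2$ values of $t$ with $|\hat A(t)|\geq\kappa n$. Dirichlet's theorem gives a positive integer $Q\leq Q_0=\lceil1/\kappa\rceil^{3/\kappa^2}$ such that $\|Qt/3n\|\leq\kappa$ for all of them. Hence $|\hat A(t)|\,|\exp(2\pi iQt/3n)-1|\leq2\pi\kappa n$ for every $t\in G$, and therefore
\[\Lambda(\pm Q)=\Lambda(\pm Q)-\Lambda(0)\leq2\pi\kappa n^2\leq\kappa|G|^2.\]

Apply the removal lemma to the sets $A$, $A$ and $-A-h$ for $h=Q$ and for $h=-Q$. This shows that by deleting at most $18\eta'n$ elements of $A$ we can destroy all solutions of $x+y-z=\pm Q$. Delete also the elements that are at most $Q$, so that $x+y+z=Q$ has no solutions, and let $B$ be what remains. If $n\geq10Q_0/\eta$, then at most $\eta n$ elements have been deleted.
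\end{proof}

For the rest of this section, and again in Section 4.3, we fix the following.
\begin{itemize}
\item $A\subset[n]$ is sum free, $D=3|A|-(1+\e)n$ is positive, and $n$ is large in terms of $\e$.
\item $B$ and $Q$ are given by Lemma \ref{thicken} with $\eta=\e/6$. We may assume that $\e n>6Q$.
\item $L=n+Q$ and $N=N(B)$.
\item $V$ is the smallest short side of a triangle for $B$ whose long side is at most $L$. If there is no such triangle, then $V=L$.
\end{itemize}
These choices give
\begin{equation}\label{excess}
3|B|-L\geq D+\e n/2-Q>D+2Q.
\end{equation}
The set $N$ contains $A$, and by Lemma \ref{thicken} it contains $\pm B+\{-Q,0,Q\}$. If three non-zero integers satisfy $t=t'-t''$, then the largest of their absolute values is the sum of the other two. The definition of $V$ therefore has the following consequence.
\begin{itemize}
\item[$(*)$] If $t,t',t''\in N\cap[-L,L]$ and $t=t'-t''$, then $|t|$, $|t'|$ and $|t''|$ are all at least $V$.
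\end{itemize}

\begin{lemma}\label{periodic}
We have $V>D+2Q$. Moreover, there is a sum-free set $R\subset\Z/Q\Z$ such that an integer $t$ with $|t|<V$ belongs to $N$ if and only if its residue belongs to $R$.
\end{lemma}

\begin{proof}
If $V$ is the short side of a triangle with long side at most $L$, then Lemma \ref{key}(i) gives $V\geq3|B|-L$. Otherwise $V=L$, and the same inequality holds because the sum-free set $B$ has size at most $(n+1)/2$. The first assertion now follows from \eqref{excess}.

Let $t\in N$ with $|t|<V$, and let $h\in\{-Q,Q\}$. If $t+h\notin N$, then $t+h=b-b'$ for some $b,b'\in\pm B$, so $t=b-(b'+h)$. Since $b$ and $b'+h$ lie in $N\cap[-L,L]$, this contradicts $(*)$. Thus $t+h\in N$. It follows that membership of $N$ within $(-V,V)$ depends only on the residue mod $Q$, and we let $R$ be the set of residues that occur.

If $r_1$, $r_2$ and $r_1+r_2$ all belong to $R$, choose representatives $t_1,t_2\in[1,Q]$ of $r_1$ and $r_2$. As $2Q<V$, the integers $t_1$, $t_2$ and $t_1+t_2$ all lie in $N$, which again contradicts $(*)$.
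\end{proof}

We shall also need Kneser's theorem \cite{Kneser}. It states that if $X$ and $Y$ are non-empty subsets of a finite abelian group and $H=\{h:X+Y+h=X+Y\}$ is the stabilizer of $X+Y$, then
\[|X+Y|\geq|X+H|+|Y+H|-|H|.\]

\begin{proof}[Reduction of Theorem \ref{main1} to Lemma \ref{key}]
Let $|A|\geq(3/8+\e)n$. Then $D>0$ and, since $n$ is large,
\begin{equation}\label{large}
|B|\geq(3/8+5\e/6)n>3L/8+4Q.
\end{equation}
Suppose that alternative (iv) fails, so that $\min A<D<V$. Since $\min A\in N$, the set $R$ is non-empty. By Lemma \ref{periodic}, $B$ therefore has a non-difference in $[1,Q]$, and Lemma \ref{discrepancy} gives
\begin{equation}\label{half}
f_B(s')-f_B(s)\leq(s'-s+Q)/2\qquad\text{whenever }s\leq s'.
\end{equation}

We claim that $V=L$. If not, there is a triangle $(v,w,u)$ for $B$ with $v=V$ and $u\leq L$. Let
\[B^+=B\cup\big(N\cap[1,v)\big),\]
and note that $\pm B^+\subset N\cap[-L,L]$. Suppose that some $t\in\{v,w,u\}$ equals $b-b'$ with $b,b'\in\pm B^+$. Since $t\in N$, at least one of $b$ and $b'$ lies outside $\pm B$, so it has absolute value less than $V$. This contradicts $(*)$. Hence $(v,w,u)$ is also a triangle for $B^+$.

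Within $(-v,v)$ the set $\pm B^+$ coincides with $N$, which is periodic there. Thus $|f_{B^+}(s)-\rho s|\leq2Q$ for $0\leq s\leq v$, where $\rho=|R|/Q$. On $[v,\infty)$ the function $f_{B^+}$ has the same increments as $f_B$, and these are bounded by \eqref{half}. We may therefore apply Lemma \ref{key}(ii) to $B^+$ with $E=2Q$. It gives $|B|\leq f_{B^+}(L)\leq3L/8+4Q$, contradicting \eqref{large}. This proves the claim.

By Lemma \ref{periodic}, every element of $A$ now has its residue in $R$. In particular $|A|\leq|R|L/Q$, so $|R|>3Q/8$ by \eqref{large}. Let $H$ be the stabilizer of $R+R$. Since $R+R$ is a union of $H$-cosets and misses $R$, it misses $R+H$. Hence the image of $R$ in the quotient by $H$ is sum free. If the quotient has order $q$ and the image has size $k$, then Kneser's theorem gives $k+(2k-1)\leq q$, while $k/q>3/8$. The only solutions are $(k,q)=(1,2)$ and $(k,q)=(2,5)$. The only sum-free sets of these sizes are $\{1\}$ mod $2$, and $\{1,4\}$ and $\{2,3\}$ mod $5$.
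\end{proof}

\section{Proof of Lemma \ref{key} and hence Theorem \ref{main1}}

Throughout this section $(v,w,u)$ is a triangle for $B$, we have $L\geq u$, and $f=f_B$.

\subsection{The three-term inequality}

\begin{lemma}\label{three}
The function $T(s)=f(s)+f(s-v)+f(s-u)-s$ is non-increasing on $\R$.
\end{lemma}

\begin{proof}
The numbers $0$, $v$ and $u$ differ in pairs by $v$, $w$ and $u$, which are non-differences. Hence $\tilde B$, $\tilde B+v$ and $\tilde B+u$ are pairwise disjoint, and their measures in any interval add up to at most its length.
\end{proof}

If $v=w$, then $T(v)=-v$, and for $s\geq0$ the inequality $T(s+v)\leq T(v)$ is exactly \eqref{fgy} with $\delta=v$. For general triangles we compare the values of $T$ at a few points, chosen so that most of the terms cancel. We use freely that $f$ is odd.

\subsection{The first bound}

Since $L-w\leq L$ and $u+w-L\leq L$, Lemma \ref{three} gives $T(L)\leq T(L-w)$ and $T(L)\leq T(u+w-L)$. Written out, these inequalities are
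\begin{gather*}
f(L)+f(L-v)-f(L-w)-f(L-u-w)\leq w,\\
f(L)+f(L-v)+f(L-u)+f(L-w)+f(L-2w)+f(L-u-w)\leq2L-u-w.
\end{gather*}
Add twice the first to the second. Since $f(L-2w)\geq f(L-u-w)$, we obtain
\[3f(L)+3f(L-v)+f(L-u)-f(L-w)\leq2L-v.\]
Put $\alpha=f(L)-f(L-v)$ and $\beta=f(L-w)-f(L-u)$, so that this reads
\[6f(L)\leq2L-v+3\alpha+\beta.\]
The numbers $\alpha$ and $\beta$ are the measures of $\tilde B$ in two intervals of length $v$, one of which is the translate of the other by the non-difference $w$. Therefore $\alpha+\beta\leq v$, and so $3\alpha+\beta\leq3v$. It follows that $6f(L)\leq2L+2v$, which is part (i).

\subsection{The second bound}

Let $g(s)=s/2-f(s)$ and $\gamma=1/2-\rho$. Then $g$ is odd, and the hypotheses of part (ii) become
\begin{alignat}{2}
|g(s)-\gamma s|&\leq E&\qquad&\text{whenever }0\leq s\leq v,\label{linear}\\
g(s)&\leq g(s')+E&&\text{whenever }v\leq s\leq s'.\label{monotone}
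\end{alignat}
It is enough to prove that $4g(L)\geq L/2-7E$. The function
\[\Phi(s)=g(s)+g(s-v)+g(s-u)-s/2\]
differs from $-T$ by a constant, so it is non-decreasing. Let $z=L-u\geq0$. We record the values
\begin{align*}
\Phi(-z)&=-g(z)-g(z+v)-g(L)+z/2,\\
\Phi(0)&=-g(v)-g(u),\\
\Phi(v)&=g(v)-g(w)-v/2,\\
\Phi(u)&=g(u)+g(w)-u/2,\\
\Phi(u+v)&=g(u+v)+g(u)+g(v)-(u+v)/2,\\
\Phi(L)&=g(L)+g(L-v)+g(z)-L/2.
\end{align*}
Note that $w$, $u$ and $L-v$ all lie in $[v,L]$.

\medskip
\noindent\textbf{Case 1.} Suppose that $z\geq v$. The inequality $\Phi(L)+\Phi(u+v)\geq\Phi(v)+\Phi(u)$ simplifies to
\[g(L)+g(L-v)+g(z)+g(u+v)\geq L/2.\]
In this case $z$ and $u+v$ also lie in $[v,L]$, so \eqref{monotone} gives $4g(L)\geq L/2-3E$.

\medskip
\noindent\textbf{Case 2.} Suppose that $z<v$. Then $v\leq z+v\leq u$, so $g(z+v)\leq g(u)+E$. From this and $\Phi(0)\geq\Phi(-z)$ we obtain
\begin{equation}\label{one}
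g(L)\geq z/2+g(v)-g(z)-E.
\end{equation}
Together with \eqref{monotone}, the inequalities $\Phi(L)\geq\Phi(0)$ and $\Phi(L)\geq\Phi(v)$ give, respectively,
\begin{align}
3g(L)&\geq L/2-g(v)-g(z)-2E,\label{two}\\
3g(L)&\geq(L-v)/2+g(v)-g(z)-2E.\label{threeb}
\end{align}
If $\gamma\leq1/4$, we add \eqref{one} to \eqref{two} and use \eqref{linear}, obtaining
\[4g(L)\geq L/2+z/2-2g(z)-3E\geq L/2+(1/2-2\gamma)z-5E\geq L/2-5E.\]
If $\gamma>1/4$, we add \eqref{one} to \eqref{threeb} instead, obtaining
\[4g(L)\geq L/2-(v-z)/2+2\big(g(v)-g(z)\big)-3E\geq L/2+(2\gamma-1/2)(v-z)-7E\geq L/2-7E.\]
This finishes the proof of Lemma \ref{key}, and with it the proof of Theorem \ref{main1}.

\section{Proof of Theorem \ref{main2}}

Lemma \ref{periodic} already shows that $A\cap[1,D]$ is sum free modulo $Q$. We have to replace $Q$ by a modulus of the right size and to identify the set of residues. To do this we cut $B$ into blocks of length $Q$ and look for two blocks whose residues have an unusually small difference set.

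\subsection{Peeling off the lighter end}

\begin{lemma}\label{peel}
Let $G$ be a finite abelian group, let $\delta>0$, and let $M\geq1$. Suppose that $K_0,\dots,K_{M-1}$ are subsets of $G$ such that $(K_i-K_j)\cap K_{i-j}=\emptyset$ whenever $i\geq j$, and that
\begin{equation}\label{size}
3\sum_{i<M}|K_i|\geq(1+\delta)M|G|.
\end{equation}
Then there exist $i\geq j$ such that
\[\max\{|K_i|,|K_j|\}>|G|/3\qquad\text{and}\qquad|K_i-K_j|\leq2\min\{|K_i|,|K_j|\}-\delta|G|.\]
\end{lemma}

\begin{proof}
By passing to the shortest non-empty initial segment of the sequence that satisfies \eqref{size}, we may assume that $3|K_{M-1}|\geq(1+\delta)|G|$.

We discard the sets one at a time. When $K_j,\dots,K_i$ remain, we discard whichever of $K_j$ and $K_i$ is smaller, breaking ties arbitrarily. There are $M$ steps, during which $i-j$ takes each of the values $M-1,\dots,1,0$ once. The size of the larger end never decreases, so it always exceeds $|G|/3$. The set discarded at each step has size $\min\{|K_i|,|K_j|\}$, and every set is discarded exactly once. Summing over the steps, we find that
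\[\sum\big(2\min\{|K_i|,|K_j|\}+|K_{i-j}|\big)=3\sum_{i<M}|K_i|\geq(1+\delta)M|G|.\]
At some step the summand is therefore at least $(1+\delta)|G|$. As $|K_i-K_j|\leq|G|-|K_{i-j}|$, the pair at that step has the required properties.
\end{proof}

\subsection{Critical pairs}

Call a set \emph{aperiodic} if its stabilizer is trivial. We use the following consequence of Kemperman's structure theorem \cite[Theorem 5.1]{Kemperman}.

\begin{theorem}[Kemperman]\label{kemperman}
Let $X$ and $Y$ be non-empty subsets of a non-trivial finite abelian group $G$ such that $X+Y$ is aperiodic and $|X+Y|=|X|+|Y|-1$. Then there are a non-trivial subgroup $J$ and non-empty sets $X_0\subset X$ and $Y_0\subset Y$, each lying in a coset of $J$, with the following properties. The sets $X\setminus X_0$ and $Y\setminus Y_0$ are unions of cosets of $J$, the images $\bar X$ and $\bar Y$ in $G/J$ satisfy $|\bar X+\bar Y|=|\bar X|+|\bar Y|-1$, and one of the following holds.
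\begin{enumerate}[(I)]
\item $|X_0|=1$ or $|Y_0|=1$.
\item $X_0$ and $Y_0$ are arithmetic progressions with the same difference.
\item $X_0$ lies in a coset of a subgroup of order $|X_0|+|Y_0|-1$.
\item $X_0$ is aperiodic and lies in a coset of a subgroup of order $|X_0|+|Y_0|$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{critical}
Let $X$ and $Y$ be subsets of a finite cyclic group $G$, and put $\mu=\min\{|X|,|Y|\}$. Suppose that $\max\{|X|,|Y|\}>|G|/3$ and $|X+Y|<2\mu$. Let $H$ be the stabilizer of $X+Y$. Then $|H|\geq2\mu-|X+Y|$, and there is a homomorphism $\chi:G\to\R/\Z$, vanishing on $H$, such that $\|\chi(c)\|>1/3$ for every $c\notin X-X$.
\end{lemma}

\begin{proof}
We use induction on $|G|$, the case of the trivial group being obvious. By Kneser's theorem,
\[\big(|X+H|-\mu\big)+\big(|Y+H|-\mu\big)\leq|H|+|X+Y|-2\mu<|H|.\]
Both brackets are non-negative, which gives the lower bound for $|H|$. It also follows that $|X+H|$ and $|Y+H|$ differ by less than $|H|$. They are therefore equal, say to $k|H|$, and each bracket is less than $|H|/2$. Thus $X$ contains more than half of every $H$-coset that it meets, so $X-X$ is a union of $H$-cosets. The images of $X$ and $Y$ in $G/H$ both have size $k>|G/H|/3$, and their sumset has size less than $2k$. If $H$ is non-trivial, we are done by induction.

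Suppose, then, that $H$ is trivial, so that $|X|=|Y|=k$ and $|X+Y|=2k-1$, and apply Theorem \ref{kemperman}. If $X\neq X_0$, then $X$ contains a whole coset of $J$, and all but at most one of the cosets that it meets are contained in it. Hence $X-X$ is a union of $J$-cosets. The images $\bar X$ and $\bar Y$ both have size $k'=\lceil k/|J|\rceil>|G/J|/3$, and $|\bar X+\bar Y|=2k'-1$, so again we are done by induction.

We may therefore assume that $X=X_0$. Then $k\leq|J|$, so $Y=Y_0$ as well. If $X$ lies in a coset of a proper subgroup $G'$, then $G'$ has index $2$ and $k>|G'|/2$. In that case $X-X=G'$, and we take $\chi$ to have kernel $G'$. Otherwise (I) is impossible, and we deal with the remaining cases in turn.

In case (II) the common difference $d$ generates $G$, and we set $\chi(d)=1/|G|$. Every $c\notin X-X$ has the form $jd$ with $k\leq j\leq|G|-k$, so $\|\chi(c)\|\geq k/|G|>1/3$.

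In case (III) the subgroup is $G$, so $k>|G|/2$ and $X-X=G$. Any $\chi$ will do.

In case (IV) the subgroup is $G$ and $k=|G|/2$. If $c\notin X-X$, then $X+c$ is the complement of $X$, so $X+2c=X$. As $X$ is aperiodic, $c$ has order $2$. Any injective $\chi$ then satisfies $\chi(c)=1/2$.
\end{proof}

\subsection{Completing the proof}

We return to the notation fixed in Section 2. Let $G=\Z/Q\Z$ and $M=\lceil n/Q\rceil$, and for $0\leq i<M$ let $K_i\subset G$ be the set of residues of the elements of $B\cap(iQ,(i+1)Q]$. Then $\sum_i|K_i|=|B|$.

Let $i\geq j$, and suppose that $b$, $b'$ and $b''$ are elements of $B$ from blocks $i$, $j$ and $i-j$, with $b-b'\equiv b''\pmod Q$. Then $b''-b+b'$ is a multiple of $Q$ lying strictly between $-Q$ and $2Q$. It is therefore $0$ or $Q$, which Lemma \ref{thicken} rules out. Hence $(K_i-K_j)\cap K_{i-j}=\emptyset$.

Since $MQ\leq L$ and $D\leq2n$, inequality \eqref{excess} gives
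\[\frac{3|B|}{MQ}-1\geq\frac{3|B|-L}{L}>\frac{D+2Q}{n+Q}\geq\frac Dn.\]
Thus Lemma \ref{peel} applies with $\delta=D/n$. Take the indices $i$ and $j$ that it provides, and apply Lemma \ref{critical} to $X=K_i$ and $Y=-K_j$. We obtain a subgroup $H$ with $|H|\geq\delta Q$ and a homomorphism $\chi$ that vanishes on $H$. The index $q$ of $H$ is at most $1/\delta=n/D$, and $\chi$ has the form $x\mapsto ax/q$ for some integer $a$.

Every element of $K_i-K_i$ is the residue of a difference $b-b'$ of elements of $B$ with $|b-b'|<Q<V$. Such a difference is not in $N$, so Lemma \ref{periodic} shows that $K_i-K_i$ is disjoint from $R$. On the other hand, if $x\in A$ and $x\leq D$, then $x\in N$ and $x<V$, so the residue of $x$ belongs to $R$. That residue therefore lies outside $K_i-K_i$, and Lemma \ref{critical} gives $\|ax/q\|>1/3$. This proves Theorem \ref{main2}.

\end{document}
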